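\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\IA{\operatorname{IA}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\K{\Bbbk}
\newcommand\g{\mathfrak{g}}
\newcommand\dd{\mathfrak{d}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cT{\mathcal{T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title[Jacobi diagrams outside the stable range]{Actions of automorphism groups of free groups on spaces of Jacobi diagrams outside the stable range}
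\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_d(n)$ be the $\Aut(F_n)$-module of Jacobi diagrams of degree $d\geq2$ on $n$ arcs. Katada split it into two summands. For $n\geq 2d$, she proved that both are indecomposable and that the radical filtration is the filtration by the number of trivalent vertices. We prove the indecomposability for $n\geq (d+5)/2$, and we show that the two filtrations agree if and only if $n\geq d+1$. For $n=3$, the decomposition is indecomposable exactly when $d=2$ or $d=4$. This confirms an expectation of Katada in degree $4$ and corrects one case of her theorem in degree $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kontsevich integral of a string link or a bottom tangle takes values in a space of \emph{Jacobi diagrams} on arcs. Fix a field $\K$ of characteristic $0$, and write $A_d(n)$ for the degree $d$ part of this space when there are $n$ arcs. Through the category of Jacobi diagrams in handlebodies of Habiro and Massuyeau \cite{HM}, it is a module over the automorphism group $\Aut(F_n)$ of the free group of rank $n$. The diagrams with at least $k$ trivalent vertices span a submodule $A_{d,k}(n)$.

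Katada \cite{K1,K2} constructed a decomposition of $\Aut(F_n)$-modules
\begin{equation}\label{decomp}
A_d(n)=A_dP(n)\oplus A_dQ(n)
\end{equation}
in which $A_dP(n)$ is simple. Assuming $n\geq2d$, she proved that $A_dQ(n)$ is indecomposable for $d\geq2$, and that $A_{d,\ast}(n)$ is the radical filtration \cite[Theorems 8.9 and 8.6]{K2}. Vespa \cite{Vespa} reproved the decomposition of the functor $A_d$ and placed it in the framework of Powell's equivalence \cite{Powell}. Later papers treat modules over the whole Habiro--Massuyeau category \cite{K4} and homology with coefficients in $A_d(n)$ \cite{K3,K5}. To our knowledge, the bound $n\geq 2d$ has not been lowered for general $d$ in either theorem.

In this paper we lower both bounds. The two properties turn out to have different ranges.

\subsection{Indecomposable decomposition of $A_d(n)$}
Our main result divides the slope of the bound by four.

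\begin{theorem}[see Theorem \ref{main}]\label{intromain}
Let $d\geq2$ and $n\geq(d+5)/2$. Every endomorphism of the $\Aut(F_n)$-module $A_dQ(n)$ is the sum of a scalar and a nilpotent map. In particular, the decomposition \eqref{decomp} is indecomposable.
\end{theorem}

The bound is optimal for $d=3$ by Theorem \ref{introthree}. We do not claim that it is optimal for large $d$: the cases $d\geq5$, $4\leq n<(d+5)/2$ remain open.

\subsection{Radical filtration of $A_d(n)$}
For the radical filtration we find the exact range.

\begin{theorem}[see Theorem \ref{rad}]\label{introrad}
Let $d\geq2$ and $n\geq1$. We have $\Rad^k(A_d(n))=A_{d,k}(n)$ for all $k\geq0$ if and only if $n\geq d+1$.
\end{theorem}

In \cite{K2}, indecomposability is deduced from the description of the radical, which reduces the problem to $A_d(n)/A_{d,2}(n)$. By Theorem \ref{introrad}, this reduction is unavailable for $n\leq d$. The module then has generators deep in the filtration, and we must show that they do not give rise to direct summands.

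\subsection{The $\Aut(F_3)$-module structure of $A_d(3)$}
For three arcs we answer the question in every degree.

\begin{theorem}[see Theorems \ref{four} and \ref{three}]\label{introthree}
For $d\geq2$, the module $A_dQ(3)$ is indecomposable if and only if $d\in\{2,4\}$. Moreover, $A_4Q(n)$ is indecomposable for all $n\geq3$.
\end{theorem}

The case $d=2$ is due to Katada \cite{K1}. She proved the last assertion for $n\geq7$ and expected it for $n\geq3$ \cite[Theorem 8.17]{K2}. Theorem 8.12 of \cite{K2} asserts that $A_3Q(n)$ is indecomposable for $n\geq3$. This holds for $n\geq4$ by Theorem \ref{intromain}, but not for $n=3$. The argument there uses the surjectivity of a bracket map, which fails for $d=n=3$ (Proposition \ref{nonsurj}).

\subsection{Method}
As in \cite{K2}, we pass to open Jacobi diagrams and use Katada's contraction maps. We regard these maps as vector fields on the space of connected diagrams and linearize them at a Gaussian. This point of view was suggested by the formal Gaussian integration of \cite{BGRT}. It shows that a generator can be chosen so that no color occurs exactly once on any tree component.

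If $2n\geq d+5$, counting legs shows that such a generator has three tree components sharing no color with the rest. It is therefore killed by many contractions, and so is its image under any endomorphism. A leading term argument then shows that this image is zero. No knowledge of the dimensions of spaces of connected diagrams is needed.

\subsection{Organization of the paper}
Section \ref{spre} fixes notation and states the results we quote. Section \ref{sred} gives normal forms for diagrams. We prove Theorem \ref{introrad} in Section \ref{srad}. Section \ref{sgr} reduces indecomposability to a graded statement, which is proved in Section \ref{smain}. Section \ref{sthree} treats three arcs, and Section \ref{sout} restates the results for $\Out(F_n)$.

\section{Preliminaries}\label{spre}

In this section, we set up the calculus of open Jacobi diagrams. Let $[n]=\{1,\dots,n\}$, and let $V$ be a vector space with basis $v_1,\dots,v_n$. We write $V_\lambda$ for the simple $\GL(V)$-module of highest weight $\lambda$, and $\epsilon_i$ for the weight of $v_i$.

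\subsection{Open Jacobi diagrams}
A \emph{diagram} is a vertex-oriented uni-trivalent graph whose univalent vertices, called \emph{legs}, are colored by $[n]$, and each of whose components has a leg. Its degree is half the number of vertices. Let $B$ be the span of the diagrams modulo the AS and IHX relations. Let $B_{d,k}=B_{d,k}(n)$ be the part of degree $d$ with $k$ trivalent vertices, and set $B_d=\bigoplus_kB_{d,k}$.

Identifying the color $i$ with $v_i$ makes $B_{d,k}$ a polynomial $\GL(V)$-module of degree $2d-k$. The weight of a diagram records its number of legs of each color. Under disjoint union, $B$ is the symmetric algebra on its connected part $B^c$.

A tree has two more legs than trivalent vertices. A connected diagram with a cycle has at most as many legs as trivalent vertices. We use the following standard consequences of IHX (see \cite{BN,Vogel}).
\begin{itemize}
\item Attaching a given edge next to each leg of a component in turn gives diagrams whose sum is zero.
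\item A connected diagram with one leg is zero. A connected diagram with two legs is symmetric in its legs.
\item Inserting a bubble into an edge of a connected diagram gives a result independent of the edge.
\end{itemize}

For a Lie monomial $w$ in the letters of $[n]$, let $\la v_i,w\ra$ be the rooted tree of $w$ with the root colored $i$. We write $q_{ij}=\la v_i,v_j\ra$ for a \emph{strut} and $Y_{ijl}=\la v_i,[v_j,v_l]\ra$ for a tripod. A Lie algebra $\g$ with an invariant inner product $\la\ ,\ \ra$ turns each diagram into a polynomial function of $(v_1,\dots,v_n)\in\g^n$, in agreement with this notation.

\subsection{Contraction maps}
For a diagram $u$, let $c_{i,w}(u)$ be the sum over all ways of gluing the leaves of $w$ to distinct legs of $u$ of the same colors, the root becoming a leg colored $i$. Up to sign, this is the contraction map of \cite[Section 5]{K2}. On polynomial functions it acts as $\la v_i,w(\nabla_1,\dots,\nabla_n)\ra$, where $\nabla_j$ is the gradient in $v_j$. Set
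$$E_{ij}=c_{i,j},\qquad D_i^{jl}=c_{i,[j,l]}.$$
The $E_{ij}$ give the action of $\mathfrak{gl}(V)$, and those with $i<j$ are the raising operators. We refer to the $D_i^{jl}$ collectively as the operators $D$.

In $c_{i,w}c_{j,w'}$, the terms in which the new leg colored $j$ is not glued to $w$ are symmetric in the two operators. Hence
\begin{equation}\label{comm}
[c_{i,w},c_{j,w'}]=c_{i,w(j\mapsto w')}-c_{j,w'(i\mapsto w)},
\end{equation}
where $w(j\mapsto w')$ is the sum over all ways of replacing one letter $j$ of $w$ by $w'$.

\subsection{Results of Katada}
Let $\IA(n)$ be the kernel of $\Aut(F_n)\to\GL(n;\Z)$. Its abelianization tensored with $\K$ is $\dd=V\otimes\Lambda^2V^*$. We quote the following from \cite{K2}.

\begin{itemize}
\item[(K1)] (Section 2.3 and Theorem 6.1.) The group $\IA(n)$ acts trivially on $A_{d,k}(n)/A_{d,k+1}(n)$, which is isomorphic to $B_{d,k}$ as a $\GL(n;\Z)$-module. The bracket $[u,g]=u\cdot g-u$ induces a map $B_{d,k}\otimes\dd\to B_{d,k+1}$. On the standard basis of $\dd$, it is given up to sign by the operators $D$.
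\item[(K2)] (Proposition 7.7.) We have $B_{d,0}\cong\bigoplus_{\lambda\vdash d}V_{2\lambda}$. The module $B_{d,1}$ is the multiplicity-free sum of the $V_\lambda$ over the partitions $\lambda\vdash2d-1$ with exactly three odd parts.
\item[(K3)] (Theorem 8.2 and Lemma 8.3.) The decomposition \eqref{decomp} holds for all $d,n\geq1$, and $A_dP(n)$ maps isomorphically onto $V_{(2d)}\subset B_{d,0}$.
\end{itemize}

\begin{lemma}\label{degree}
Let $M,M'$ be rational $\GL(V)$-modules, homogeneous of degrees $m,m'$. A $\GL(n;\Z)$-map $M\to M'$ is zero unless $2n$ divides $m-m'$. If $m=m'$, it is a $\GL(V)$-map.
\end{lemma}
\begin{proof}
We may assume that $M,M'$ are simple and that the map is nonzero. By Zariski density it is an $\SL(V)$-isomorphism, so it identifies $M'$ with $M\otimes\det^s$ for some $s$. A matrix of determinant $-1$ shows that $s$ is even.
\end{proof}

\section{Reduced diagrams}\label{sred}

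In this section, we derive two normal forms from the following transversality lemma.

\begin{lemma}\label{trans}
Let $\cZ$ be a subspace of a finite-dimensional vector space $\cP$. Consider a family of polynomial vector fields on $\cP$ whose values at some point of $\cZ$ span $\cP/\cZ$. A polynomial $F$ which is killed by these vector fields and vanishes on $\cZ$ is zero.
\end{lemma}
\begin{proof}
Choose linear coordinates $(x,s)$ with $\cZ=\{s=0\}$. If $F\neq0$, let $F_r$ be its nonzero part of lowest degree $r\geq1$ in $s$. For $\Xi$ in the family, the part of degree $r-1$ of $\Xi F=0$ reads
$$\sum_a(\Xi s_a)(x,0)\,\frac{\partial F_r}{\partial s_a}=0.$$
This linear system has full rank over $\K(x)$. Thus every $\partial F_r/\partial s_a$ vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{diag}
A nonzero highest weight vector of $B_d$ does not lie in the ideal generated by the struts $q_{ij}$ with $i\neq j$.
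\end{lemma}
\begin{proof}
Regard the vector as a polynomial on the dual of $\bigoplus_{r\leq d}B^c_r$, and let $\cZ$ be defined by $q_{ij}=0$ for $i\neq j$. The $E_{ij}$ are derivations of $B$. At a point of $\cZ$ where all $q_{ii}=1$, the vector field $E_{ij}$ with $i<j$ equals $\partial/\partial q_{ij}$ modulo $\cZ$. Apply Lemma \ref{trans}.
\end{proof}

\begin{definition}
A diagram is \emph{reduced} if no color occurs exactly once on any of its tree components. Struts count as trees.
\end{definition}

Let $\cP=\bigoplus_{r\leq d}B^c_r$. A linear form $f$ on $B_{d,k}$, extended by zero, is determined by the polynomial $F(X)=f(\exp X)$ on $\cP$. Each term of $c_{i,w}(\exp X)$ consists of the component containing the new leg together with untouched components. Hence, in degrees at most $d$,
$$c_{i,w}(\exp X)=\Xi_{i,w}(X)\exp X,$$
where $\Xi_{i,w}(X)\in\cP$ is the connected part. Viewing $\Xi_{i,w}$ as a vector field, we obtain
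\begin{equation}\label{field}
(\Xi_{i,w}F)(X)=f(c_{i,w}(\exp X)).
\end{equation}

\begin{proposition}\label{reduced}
Let $f\neq0$ be a linear form on $B_{d,k}$ which vanishes on the images of the operators $D$ and of the $E_{ij}$ with $i>j$. Then $f$ is nonzero on some reduced diagram.
\end{proposition}
\begin{proof}
If $j\neq i$ and $w$ does not contain $i$, then \eqref{comm} gives $[D_i^{ji},c_{i,w}]=c_{i,[j,w]}$. By induction, $f\circ c_{i,w}=0$ for all $w$ of length at least $2$ not containing $i$. The same holds when $w$ is a letter $j<i$. By \eqref{field}, the corresponding vector fields kill $F$.

Let $\cZ\subset\cP$ be spanned by the reduced connected diagrams, and let $X_0=\frac12\sum_iq_{ii}\in\cZ$. Modulo diagrams with a cycle, we have $\Xi_{i,w}(X_0)=\la v_i,w\ra$. Every connected diagram which is not reduced is, up to sign, one of these trees. By Lemma \ref{trans}, $F$ does not vanish on $\cZ$.
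\end{proof}

\section{Radical filtration of $A_d(n)$}\label{srad}

In this section, we study the cokernel $C_{d,k}$ of the bracket map $B_{d,k-1}\otimes\dd\to B_{d,k}$ for $k\geq1$.

\subsection{The cokernel of the bracket map}

\begin{proposition}\label{columns}
Let $n\geq3$ and $k\geq1$. If $V_\mu$ occurs in $C_{d,k}$, then $k\geq2$ and $\mu_{n-1}\geq2$. In particular, $2d-k\geq2n-2$.
\end{proposition}
\begin{proof}
There is a form $f$ as in Proposition \ref{reduced} which is supported in weight $\mu$. Choose a reduced diagram $u$ with $f(u)\neq0$. A nonzero diagram with one trivalent vertex contains a tripod with distinct colors, so $k\geq2$. Put $y=n-1$, and suppose that $\mu_y\leq1$. If $u$ has a leg colored $y$, this leg lies on a component with a cycle.

Suppose first that $\mu_n=0$. We cut a leg, as in \cite[Proposition 7.8]{K2}. Choose a leg adjacent to a trivalent vertex, taking the leg colored $y$ if there is one. Let $i$ be its color. Remove the leg and the vertex, and color the two new ends $y$ and $n$. The resulting diagram $u'$ has exactly one leg of each of these colors. Thus $u=\pm D_i^{yn}u'$, a contradiction.

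Now suppose that $\mu_y=\mu_n=1$. Fix a diagram in which some legs carry distinct labels $p_1,p_2,\dots$ and the others have colors in $[n-2]$. Let $\alpha,\beta$ be Lie monomials which together use each label once. Write $f(\alpha,\beta)$ for the value of $f$ after attaching the trees $\alpha,\beta$ with roots colored $y,n$. From $f\circ E_{ny}=0$ and $f\circ D_y^{yn}=0$ we get
$$f(\alpha,\beta)=-f(\beta,\alpha),\qquad f([\alpha,\beta],\gamma)=-f([\alpha,\gamma],\beta).$$
So $f([\alpha,\beta],\gamma)$ is alternating, and we may set
$$R(p_1,p_2,p_3,p_4)=f([[p_1,p_2],p_3],p_4)=f([p_3,p_4],[p_1,p_2]).$$
This expression is antisymmetric in each of the pairs $(p_1,p_2)$ and $(p_3,p_4)$. Its cyclic sum over $p_1,p_2,p_3$ vanishes by IHX. As for a curvature tensor, it follows that $R$ is symmetric under exchange of the two pairs. The last expression for $R$ is antisymmetric under this exchange, so $R=0$.

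The vertex adjacent to the leg of $u$ colored $y$ has another trivalent vertex as a neighbor. Therefore $f(u)$ has the form $\pm R$, a contradiction.
\end{proof}

\begin{proposition}\label{nonsurj}
If $d\geq2$ and $1\leq n\leq d$, then $C_{d,2}\neq0$.
\end{proposition}
\begin{proof}
For $n\leq2$, we have $B_{d,1}=0$ and $B_{d,2}\neq0$.

Let $d=n\geq3$ and $\mu=(2^{n-1},0)$. Sorting diagrams by their components and using \cite[Lemma 7.5]{K2}, we write $B_{n,2}$ as the sum of
$$\Sym^{n-2}(V_{(2)})\otimes V_{(2)},\quad \Sym^{n-3}(V_{(2)})\otimes V_{(2^2)},\quad \Sym^{n-4}(V_{(2)})\otimes\Sym^2(V_{(1^3)}).$$
The last summand is absent for $n=3$. Each summand contains some $V_{(2^a)}\otimes V_{(2^b)}$ with $a+b=n-1$, and hence contains $V_\mu$.

By Pieri's rule, the multiplicity of $V_\mu$ in $V_\lambda\otimes\dd$ is the number of dominant weights of the form $\mu-\epsilon_i=\lambda-\epsilon_j-\epsilon_l$ with $j\neq l$. If $\lambda$ is a partition with three odd parts, then $i,j,l$ are distinct and $i=n-1$. It follows that $\{j,l\}=\{1,n\}$, or that $\{j,l\}=\{1,2\}$ and $n\geq4$. By (K2), $V_\mu$ occurs in $B_{n,1}\otimes\dd$ once for $n=3$ and twice for $n\geq4$. Thus $V_\mu$ occurs in $C_{n,2}$.

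Finally, let $d>n\geq3$. Let $F$ be the polynomial on $\cP$ attached to a nonzero form on $C_{n,2}$, and let $x$ be the coordinate of $q_{11}$. The vector fields of the operators $D$ have no strut component, so they kill $x^{d-n}F$. By \eqref{field}, this polynomial defines a nonzero form on $C_{d,2}$.
\end{proof}

\subsection{The exact range}
The module $A_{d,1}(n)/([A_{d,1}(n),\IA(n)]+A_{d,3}(n))$ is a $\GL(n;\Z)$-module and an extension of $B_{d,1}$ by $C_{d,2}$. The central element $-1$ acts on these by opposite signs. Therefore
\begin{equation}\label{split}
A_{d,1}(n)/([A_{d,1}(n),\IA(n)]+A_{d,3}(n))\cong B_{d,1}\oplus C_{d,2}.
\end{equation}

\begin{theorem}\label{rad}
Let $d\geq2$. If $n\geq d+1$, then $\Rad(A_{d,k}(n))=A_{d,k+1}(n)$ for all $k\geq0$. If $1\leq n\leq d$, then $\Rad(A_{d,1}(n))\neq A_{d,2}(n)$.
\end{theorem}
\begin{proof}
Since $B_{d,k}$ is semisimple, the radical of $A_{d,k}(n)$ lies in $A_{d,k+1}(n)$. The normal subgroup $\IA(n)$ acts unipotently, so it acts trivially on every simple quotient. Hence the radical contains $[A_{d,k}(n),\IA(n)]$.

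If $n\geq d+1$, then $C_{d,l}=0$ for all $l\geq1$ by Proposition \ref{columns}. Descending induction on $k$ gives $[A_{d,k}(n),\IA(n)]=A_{d,k+1}(n)$.

If $n\leq d$, then $A_{d,2}(n)$ has nonzero image in the semisimple quotient \eqref{split}, by Proposition \ref{nonsurj}.
\end{proof}

\section{Graded endomorphisms of $B_d(n)$}\label{sgr}

In this section, we reduce indecomposability to a property of $B_d$. A \emph{graded endomorphism} of $B_d$ is a $\GL(V)$-endomorphism which preserves each $B_{d,k}$ and commutes with the operators $D$. The next lemma plays the role of \cite[Propositions 8.7 and 8.8]{K2}, without the assumption $n\geq 2d$.

\begin{lemma}\label{scalar}
Let $n\geq3$ and $d\geq2$. A graded endomorphism $\eta$ acts on $B_{d,0}/V_{(2d)}$ as a scalar.
\end{lemma}
\begin{proof}
For $d=2$ the quotient is simple, so let $d\geq3$. Put $\partial_{ij}=\partial/\partial q_{ij}$ for $i\neq j$, and $\partial_{ii}=2\,\partial/\partial q_{ii}$. For $g\in B_{d,0}$, we have
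\begin{equation}\label{struts}
D_i^{jl}g=\sum_{a,b}Y_{iab}\,\partial_{ja}\partial_{lb}\,g.
\end{equation}

Let $q^\alpha=\prod_iq_{ii}^{\alpha_i}\in B_{d,0}$ involve at least three colors. Let $K_\alpha$ be the space of $g$ of weight $2\alpha$ killed by all $D_i^{ij}$. By \eqref{struts}, such a $g$ satisfies $\partial_{ia}\partial_{jb}g=\partial_{ib}\partial_{ja}g$ for $a,b\neq i$. Regard a monomial $M$ of weight $2\alpha$ in the $\partial_{ij}$ as a multigraph with even valences. The scalar $Mg$ is then unchanged by the moves
$$ij,il\leftrightarrow ii,jl\qquad\text{and}\qquad ij,lm\leftrightarrow il,jm,$$
where different letters denote different colors.

We claim that all multigraphs having a non-loop edge are equivalent. If there are edges $ij,il$, the first move lowers the number of non-loop edges and keeps it positive. Otherwise the non-loop edges form disjoint bundles of even size. If there are two bundles, the second move returns us to the first case. If there is a single bundle $(ij)^{2s}$, there is a loop at a third color $l$, and two moves of the first kind give $(ij)^{2s-2}(jl)^2$. For $s>1$ we are again in the first case. For $s=1$ this shows that all double edges are equivalent. The claim follows.

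Hence $\dim K_\alpha\leq2$. The operators $D$ kill $V_{(2d)}$ by AS, so $K_\alpha$ is spanned by $q^\alpha$ and a vector of $V_{(2d)}$. Since $\eta$ preserves $K_\alpha$, the class of $q^\alpha$ in $B_{d,0}/V_{(2d)}$ is an eigenvector.

The eigenspaces are polynomial $\GL(V)$-submodules, so they are stable under merging colors. For $a,b\geq1$, the monomial $q_{11}^aq_{22}^bq_{33}$ merges to both $q_{11}^{a+1}q_{22}^b$ and $q_{11}^aq_{22}^{b+1}$. Thus the nonzero classes $q_{11}^aq_{22}^{d-a}$ with $0<a<d$ lie in one eigenspace. Every $q^\alpha$ as above merges to one of them, so it has the same eigenvalue. The products of the $q_{ii}$ generate $B_{d,0}$ as a $\GL(V)$-module, which proves the lemma.
\end{proof}

\begin{proposition}\label{reduction}
Let $n\geq3$ and $2\leq d\leq2n-2$. Suppose that every graded endomorphism of $B_d$ which vanishes on $B_{d,0}$ is zero. Then every endomorphism of $A_dQ(n)$ is the sum of a scalar and a nilpotent map.
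\end{proposition}
\begin{proof}
We first show that every endomorphism $\varphi$ of $A_d(n)$ preserves the filtration. Let $s\geq0$ be minimal such that $\varphi(A_{d,k}(n))\subset A_{d,k-s}(n)$ for all $k$, where $A_{d,k}(n)=A_d(n)$ for $k<0$. Suppose that $s>0$. The induced maps $B_{d,k}\to B_{d,k-s}$ are not all zero, and they commute with the operators $D$ by (K1). Lemma \ref{degree} gives $s\geq2n$. The first nonzero map has $k\geq s$ and factors through $C_{d,k}$. Proposition \ref{columns} then gives $2d\geq k+2n-2\geq4n-2$, contrary to the hypothesis.

Now extend an endomorphism $\varphi$ of $A_dQ(n)$ by zero on $A_dP(n)$. By Lemma \ref{degree} and (K3), it induces a graded endomorphism which kills $V_{(2d)}$. Let $a$ be the scalar of Lemma \ref{scalar}. Since $B_{d,0}$ is multiplicity-free, the graded endomorphism induced by $0\oplus(\varphi-a)$ vanishes on $B_{d,0}$. Hence it is zero, and $\varphi-a$ is nilpotent.
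\end{proof}

\section{Indecomposability of the decomposition of $A_d(n)$}\label{smain}

In this section, we verify the hypothesis of Proposition \ref{reduction} for $2n\geq d+5$. Let $\cT_r=B^c_{r,r-1}$ be the space of trees of degree $r$.

\subsection{Two non-vanishing lemmas}

\begin{lemma}\label{positive}
Let $T\in\cT_r$ have weight $\chi$, where $\chi_y=1$ for some $y$. Let $i,\gamma\in[n]$ with $\chi_\gamma\geq1$. If $c_{i,w}T=0$ for all Lie monomials $w$ of weight $\chi-\epsilon_\gamma$, then $T=0$.
\end{lemma}
\begin{proof}
The statement is the injectivity of a linear map defined over $\Q$, so we may take $\K=\Q$. Evaluate diagrams on $\mathfrak u(N)$ with a positive definite invariant form.

Write $T=\la v_\gamma,w\ra$ for a Lie polynomial $w$ of weight $\chi-\epsilon_\gamma$. Then $w(\nabla)T=Lv_\gamma$ for a linear operator $L$ on $\mathfrak u(N)$. The hypothesis says that $\la v_i,Lv_\gamma\ra=0$. This gives $\tr L=0$, whether or not $i=\gamma$. But $\tr L=T(\nabla)T$ is a positive definite quadratic form in the coefficients of the polynomial $T$. Hence $T$ vanishes on $\mathfrak u(N)^n$ for all $N$.

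We can also write $T=\la v_y,w'\ra$ with $w'$ free of $y$. Then $w'$ is an identity of $\mathfrak u(N)$, and hence of $\mathfrak{gl}_N(\mathbb C)$, for all $N$. Therefore $w'=0$ in the free Lie algebra.
\end{proof}

\begin{lemma}\label{syzygy}
Let $\omega^s_{\alpha\beta}=\omega^s_{\beta\alpha}$ be indeterminates, where $\alpha,\beta\in[n]$ and $s$ runs over a finite set. Let $g_{s\beta}$ be polynomials in these and other indeterminates, homogeneous of degree $b$ in the $\omega^s_{\alpha\beta}$. If $\sum_{s,\beta}\omega^s_{i\beta}\,g_{s\beta}=0$ for more than $b$ values of $i$, then all $g_{s\beta}$ are zero.
\end{lemma}
\begin{proof}
Substitute $\omega^s_{\alpha\beta}=\sum_{p=0}^bx_p\,\phi_p^s\,a_{p\alpha}a_{p\beta}$, with new indeterminates on the right. Let $g^{(p)}_{s\beta}$ be the coefficient of $\prod_{p'\neq p}x_{p'}$ in $g_{s\beta}$. The coefficient of $x_0\cdots x_b$ in the $i$-th equation is
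$$\sum_{p=0}^ba_{pi}\sum_{s,\beta}\phi^s_p\,a_{p\beta}\,g^{(p)}_{s\beta}=0.$$
The matrix $(a_{pi})$, restricted to the given values of $i$, has rank $b+1$. So each inner sum vanishes. Since $g^{(0)}_{s\beta}$ does not involve the $\phi_0^s$ or the $a_{0\beta}$, it is zero. It is the full polarization of $g_{s\beta}$ evaluated on a spanning set, so $g_{s\beta}=0$.
\end{proof}

\subsection{Vanishing of graded endomorphisms}

\begin{proposition}\label{vanish}
If $d\geq2$ and $2n\geq d+5$, then a graded endomorphism $\eta$ of $B_d$ which vanishes on $B_{d,0}$ is zero.
\end{proposition}
\begin{proof}
Suppose not. Let $k\geq1$ be minimal with $\eta(B_{d,k})\neq0$, and let $\mu$ be the lexicographically largest weight of $\eta(B_{d,k})$. In weight $\mu$ of $B_{d,k}$, the map $\eta$ kills the images of the operators $D$ and of the $E_{ij}$ with $i>j$. By Proposition \ref{reduced}, there is a reduced diagram $u\in B_{d,k}$ of weight $\mu$ with
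$$z=\eta(u)\neq0.$$
The vector $z$ is a highest weight vector. Since $\eta$ factors through $C_{d,k}$, Proposition \ref{columns} gives
\begin{equation}\label{kbound}
\mu_{n-1}\geq2,\qquad k\leq2d-2n+2\leq2n-8.
\end{equation}
Put $y=n-1$, $J=\{i\leq y\mid\mu_i=2\}$ and $J'=\{i\leq y\mid\mu_i=3\}$.

\smallskip
\emph{Step 1. At least three components of $u$ are trees with all colors in $J$.}

We have $2d-k=|\mu|\geq4(n-1)-2|J|-|J'|$, and therefore
\begin{equation}\label{count}
2|J|+|J'|\geq k+6.
\end{equation}
For a component $\Gamma$ of $u$, let $k(\Gamma)$ be its number of trivalent vertices. Let $m(\Gamma)$ be its number of legs with colors in $J$, plus the number of colors in $J'$ which occur on it an odd number of times. Then $\sum_\Gamma m(\Gamma)\geq2|J|+|J'|$.

If $\Gamma$ has a cycle, it has at most $k(\Gamma)$ legs, so $m(\Gamma)\leq k(\Gamma)$. If $\Gamma$ is a tree, it has $k(\Gamma)+2$ legs. Since $u$ is reduced, a color outside $J$ which occurs on the tree uses at least two more legs than it contributes to $m(\Gamma)$. Thus $m(\Gamma)\leq k(\Gamma)$ unless all colors of the tree lie in $J$, in which case $m(\Gamma)=k(\Gamma)+2$. The assertion follows from \eqref{count}.

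Each color on such a tree occurs there twice and nowhere else in $u$. In particular $|J|\geq3$. As $\mu$ is dominant, $J$ is an interval ending at $y$.

\smallskip
\emph{Step 2. We have $c_{i,w}z=0$ if $i<y$ and $w$ has length at least $2$, contains $y$ exactly once and does not contain $i$.}

Let $S\subset J$ be the set of colors of one of the trees of Step 1. Then $0<|S|\leq|J|-2$. For $j\notin S$, the IHX relation gives $\sum_{l\in S}D_l^{lj}u=0$. The same equation holds for $z$.

The general linear group on the colors in $J$ acts on $z$ by $\det^2$, so permutations of $J$ fix $z$. Hence $\sum_{l\in S'}D_l^{lj}z=0$ for every $j$ and every $S'\subset J\setminus\{j\}$ with $|S'|=|S|$. The indicator functions of these subsets span all functions on $J\setminus\{j\}$. Therefore $D_y^{jy}z=0$ for all $j\neq y$.

For $j\notin\{i,y\}$, formula \eqref{comm} gives $[c_{i,w},D_y^{jy}]=c_{i,w(y\mapsto[j,y])}$. Starting from $E_{iy}z=0$, we get $c_{i,w}z=0$ for all $w=[j_1,[\cdots,[j_s,y]\cdots]]$ with $j_1,\dots,j_s\notin\{i,y\}$. These monomials span the ones in the assertion.

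\smallskip
\emph{Step 3. In a suitable leading part of $z$, the color $y$ occurs on no tree of degree at least $2$.}

The \emph{shape} of a diagram is the multiset of pairs (degree, number of legs) of its components. Shapes give a decomposition of $B$ into $\GL(V)$-submodules. Write $z=\sum_\tau z_\tau$ accordingly. Among the shapes with $z_\tau\neq0$, consider those with the most components. Among these, fix one for which $(n_2,n_3,\dots)$ is lexicographically smallest, where $n_r$ is the number of trees of degree $r$. Then $z_\tau$ is a highest weight vector.

Let $r\geq2$ with $n_r>0$. Let $W_r\subset\cT_r$ be the smallest subspace such that $z_\tau$ is a polynomial in $W_r$ and the other summands of $B^c$. Its annihilator consists of the $\xi\in\cT_r^*$ for which the derivative $\partial_\xi z_\tau$ is zero. The space $W_r$ is stable under the upper triangular group, and its weights $\chi$ satisfy $\chi_y\leq2$. We will show that $\chi_y=0$.

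Let $b$ be the number of pairs $(r,2)$ in $\tau$. Each accounts for $2r-2$ trivalent vertices, so \eqref{kbound} gives
\begin{equation}\label{br}
(2b+1)(r-1)\leq2n-8.
\end{equation}

Suppose that $W_r$ has a weight $\chi$ with $\chi_y=1$. We claim that there is a color $\gamma\neq y$ with $\chi_\gamma\geq1$ such that the set
$$I=\{i<y\mid(\chi-\epsilon_\gamma)_i=0\}$$
has more than $b$ elements. Any choice of $\gamma$ gives $|I|\geq n-1-r$. If $b\geq1$, then $(2b-1)(r-2)\geq0$ and \eqref{br} give
$$2(b+r)\leq(2b+1)(r-1)+3\leq2n-5,$$
so $|I|>b$. If $b=0$, then $\sum_{i<y}\chi_i\leq r<2(n-2)$, so $\chi_i\leq1$ for some $i<y$. Take $\gamma=i$ if $\chi_i=1$, and any $\gamma$ otherwise. Then $i\in I$. This proves the claim.

Let $i\in I$, and let $w$ have weight $\chi-\epsilon_\gamma$. By Step 2, $c_{i,w}z=0$. Let $\tau'$ be obtained from $\tau$ by replacing one pair $(r,r+1)$ by $(r,2)$. Consider a term of $c_{i,w}z$ of shape $\tau'$. Since $\tau$ has the most components, all $r$ leaves of $w$ were glued to one component, and that component had at least $r+1$ legs. If its degree exceeded $r$, the original shape would have the same $n_2,\dots,n_{r-1}$ as $\tau$ and a smaller $n_r$. This is excluded. So the component was a tree of degree $r$, and the original shape was $\tau$.

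Connected diagrams with two legs are symmetric. Hence $B^c_{r,2r-2}$ is a sum of copies of $\Sym^2V$ and has a basis $\omega^s_{\alpha\beta}=\omega^s_{\beta\alpha}$. For $T\in\cT_r$, we have
$$c_{i,w}T=\sum_{s,\beta}\xi_{s\beta}(T)\,\omega^s_{i\beta},$$
where the forms $\xi_{s\beta}\in\cT_r^*$ depend on $w$ but not on $i$. The part of shape $\tau'$ of the equation $c_{i,w}z=0$ is therefore
$$\sum_{s,\beta}\omega^s_{i\beta}\,\partial_{\xi_{s\beta}}z_\tau=0\qquad(i\in I).$$
By Lemma \ref{syzygy}, all $\xi_{s\beta}$ vanish on $W_r$. Thus $c_{i,w}W_r=0$ for all $w$ of weight $\chi-\epsilon_\gamma$. This contradicts Lemma \ref{positive}.

Suppose next that $0\neq T\in W_r$ has weight $\chi$ with $\chi_y=2$. By the previous case, $E_{iy}T=0$ for all $i<y$. The representation theory of $\mathfrak{sl}_2$ gives $\chi_i\geq2$ for all $i<y$. Then $r+1\geq2n-2$, which contradicts \eqref{br}.

\smallskip
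\emph{Step 4. Let $(i_1,i_2,i_3)=(n-3,n-2,n-1)$. Some term of $z$ is divisible by $q_{i_1i_1}q_{i_2i_2}q_{i_3i_3}$.}

Write $B=B'\otimes B''$, where $B'$ is generated by the trees of degree at least $2$, and $B''$ by the struts and the connected diagrams with a cycle. Let $W\subset B''$ be the smallest subspace with $z_\tau\in B'\otimes W$. It is stable under the upper triangular group, so it contains a highest weight vector $z'\neq0$, say of weight $\kappa$. By Step 3, $\kappa_y=2$. Hence $\kappa_i\geq2$ for $i\leq y$.

By Lemma \ref{diag}, $z'$ has a term all of whose struts have the form $q_{ii}$. In this term, let $l_i$ be the number of legs colored $i$ which are not on struts. We have
$$l_i\equiv\kappa_i\pmod 2,\qquad \sum_i l_i\leq k,\qquad \sum_i\kappa_i\leq2d-k.$$
For $i\leq y$, it follows that $\kappa_i+l_i\geq4$ unless $(\kappa_i,l_i)=(2,0)$. If the exception occurs $s$ times, then $4(n-1)-2s\leq2d$. Thus $s\geq2n-2-d\geq3$.

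Each exceptional color $i$ contributes a factor $q_{ii}$. The set $\{i\leq y\mid\kappa_i=2\}$ is an interval ending at $y$, and its permutations fix $z'$. So the derivative of $z'$ with respect to $q_{i_1i_1},q_{i_2i_2},q_{i_3i_3}$ is nonzero. The same then holds for $z_\tau$, and for $z$.

\smallskip
\emph{Step 5. Conclusion.}

Let $L=\{i_1,i_2,i_3\}\subset J$. Let $\rho:B\to B(L)\otimes B([n]\setminus L)$ be the projection which kills every diagram having a component with colors both inside and outside $L$. It commutes with the operators $E$ and $D$ whose indices all lie in $L$. Indeed, such an operator creates a leg colored in $L$ and removes no leg colored outside $L$.

By Step 4, the component of $\rho(z)$ in $B_{3,0}(L)\otimes B([n]\setminus L)$ is nonzero. It is invariant under the special linear group on $L$. Hence it equals $\Delta\otimes z''$ with $z''\neq0$, where $\Delta=\det(q_{ij})_{i,j\in L}$. By \eqref{struts},
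$$D_{i_1}^{i_2i_3}\Delta=6\,q_{i_1i_1}Y_{i_1i_2i_3}\neq0.$$
Therefore $D_{i_1}^{i_2i_3}z\neq0$. Since $i_3=y$, this contradicts Step 2.
\end{proof}

Propositions \ref{reduction} and \ref{vanish}, together with (K3), give the main theorem.

\begin{theorem}\label{main}
Let $d\geq2$ and $2n\geq d+5$. Every endomorphism of $A_dQ(n)$ is the sum of a scalar and a nilpotent map. Hence $A_d(n)=A_dP(n)\oplus A_dQ(n)$ is an indecomposable decomposition of $\Aut(F_n)$-modules.
\end{theorem}

\section{The $\Aut(F_3)$-module structure of $A_d(3)$}\label{sthree}

In this section, $n=3$ unless stated otherwise.

\subsection{Computation of the bracket map}
Put $D_1=D_1^{23}$, $D_2=D_2^{31}$, $D_3=D_3^{12}$ and $(p_1,p_2,p_3)=([v_2,v_3],[v_3,v_1],[v_1,v_2])$. Set
\begin{gather*}
Y=Y_{123},\qquad H_{ij}=\la p_i,p_j\ra,\qquad Z=\la v_1,[p_2,p_3]\ra,\\
\Delta=\det(q_{ij}),\qquad \Delta'=q_{11}q_{22}-q_{12}^2,\qquad G=\sum_{i,j}q_{ij}H_{ij}.
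\end{gather*}
The elements $Y$, $\Delta$ and $G$ are $\SL(V)$-invariant.

Let $t$ denote insertion of a bubble into a connected diagram. In terms of an orthonormal basis $e_\alpha$, we normalize it by $tx=-\sum_\alpha[e_\alpha,[e_\alpha,x]]$. Then IHX gives $\sum_\alpha[[x,e_\alpha],[x',e_\alpha]]=\frac12t[x,x']$. It follows that
$$D_iY=tq_{ii},\qquad D_iH_{jl}=3\,\delta_{ij}\delta_{il}\,tY.$$
All the values below follow from these two formulas and from the product rule
$$D_1(uu')=D_1(u)u'+uD_1(u')+\la v_1,[\nabla_2u,\nabla_3u']+[\nabla_2u',\nabla_3u]\ra$$
and its cyclic permutations.

On a product of connected diagrams, let $t_i$ denote $t$ applied to the $i$-th factor. Let $g_1(t_1,t_2,t_3)$, $g_2(t_1,t_2)$ and $g_3(t_1,t_2)$ be polynomials, with $g_1$ and $g_3$ symmetric. Then
\begin{equation}\label{table}
\begin{split}
D_1(g_1\Delta)&=6\,g_1(t_1,t_2,t_2)\,q_{11}Y,\\
D_1(g_2G)&=3\,t_2\,g_2(t_1,t_2)\,q_{11}Y+12\,g_2(t,t)Z,\\
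D_1(g_3Y^2)&=2\,t_1\,g_3(t_1,t_2)\,q_{11}Y+2\,g_3(t,t)Z.
\end{split}
\end{equation}
A convenient check is $\mathfrak{so}_3$ with the cross product. There $t=2$, $H_{33}=\Delta'$, $G=3\Delta=3Y^2$ and $Z=q_{11}Y$.

\subsection{Degree $4$}

\begin{theorem}\label{four}
The modules $A_2Q(n)$ and $A_4Q(n)$ are indecomposable for all $n\geq3$.
\end{theorem}
\begin{proof}
The case $d=2$ is in \cite{K1}; it also follows from Propositions \ref{columns} and \ref{reduction}. Let $d=4$. Theorem \ref{main} covers $n\geq5$. For $n=3,4$, by Proposition \ref{reduction}, we must show that a graded endomorphism $\eta$ vanishing on $B_{4,0}$ is zero. It vanishes on $B_{4,1}$ by Proposition \ref{columns}.

Let $n=3$. By \cite[Lemma 7.5 and Proposition 7.6]{K2},
\begin{gather*}
B_{4,2}\cong V_{(6)}\oplus V_{(5,1)}\oplus V_{(4,2)}^{\oplus3}\oplus V_{(3,2,1)}^{\oplus2}\oplus V_{(2^3)}^{\oplus3},\\
B_{4,3}\cong V_{(3,1^2)}^{\oplus3},\qquad B^c_{4,4}\cong V_{(4)}\oplus V_{(2^2)}.
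\end{gather*}
We write vectors of weight $(3,1,1)$ in $B_{4,3}$ in the basis $(tq_{11})Y$, $q_{11}(tY)$, $Z$. We have
\begin{align*}
D_3D_2(q_{11}^2Y)&=D_3\bigl(q_{11}^2(tq_{22})+4q_{11}H_{33}\bigr)=(0,20,16),\\
D_3D_1(q_{11}q_{22}Y)&=D_3\bigl(q_{11}q_{22}(tq_{11})+2q_{11}H_{33}\bigr)=(4,10,8),\\
D_1D_3(q_{11}q_{22}Y)&=D_1\bigl(q_{11}q_{22}(tq_{33})+2q_{11}H_{11}+2q_{22}H_{22}+4Y^2\bigr)\\
&=(8,10,16).
\end{align*}
These vectors are independent, so $\eta(B_{4,3})=0$.

By Proposition \ref{columns}, the only possible constituent of $C_{4,k}$ for $k\geq4$ is $V_{(2^2)}$, with $k=4$. On $\mathfrak{so}_3$, the element $D_2Z\in B^c_{4,4}$ evaluates to $4q_{11}q_{22}-2q_{12}^2$, which is not of type $V_{(4)}$. Hence $B^c_{4,4}$ maps to zero in $C_{4,4}$. Modulo $B^c_{4,4}$, we have
$$D_2(q_{11}(tY))=q_{11}(t^2q_{22}),\qquad D_2((tq_{11})Y)=(tq_{11})(tq_{22}).$$
These elements generate $B_{4,4}/B^c_{4,4}=(B^c_{1,0}\otimes B^c_{3,4})\oplus\Sym^2(B^c_{2,2})$. Thus $\eta(B_{4,k})=0$ for all $k\geq3$.

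It follows that $\eta(B_{4,2})$ is killed by the operators $D$. By Proposition \ref{columns}, its constituents are among $V_{(2^3)}$, $V_{(4,2)}$ and $V_{(3,2,1)}$. We exclude each in turn.

For $V_{(2^3)}$, the operator $D_1$ sends $(t_1+t_2+t_3)\Delta$, $G$ and $Y^2$ to the independent vectors $(6,12,0)$, $(0,3,12)$ and $(2,0,2)$.

For $V_{(4,2)}$, the operator $D_3$ sends the highest weight vectors $(tq_{11})\Delta'$, $q_{11}\cdot((t_1+t_2)\Delta')$ and $q_{11}H_{33}$ to the independent vectors $(6,4,0)$, $(4,16,0)$ and $(0,3,4)$.

For $V_{(3,2,1)}$, let $M$ and $M'$ be the copies of $V_{(2^2)}$ generated by $\Delta'$ and $H_{33}$. The isotypic component lies in $M\cdot B^c_{2,2}\oplus M'\cdot B^c_{1,0}$. The operators $D$ have no common kernel on $M$ or on $M'$, because $D_3\Delta'=6Y$ and $D_3H_{33}=3tY$. Suppose that they kill an element of the sum. The terms $(tq_{ij})Y$ show that its first part is zero. The terms $q_{ij}(tY)$ then show that its second part is zero. Therefore $\eta=0$ for $n=3$.

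Let $n=4$. Since $\eta$ preserves weights, it restricts to $B_4(3)$, where it is zero. By Proposition \ref{columns}, the only possible constituent of any $C_{4,k}$ is $V_{(2^3)}$. Its highest weight space lies in $B_4(3)$. Induction on $k$ gives $\eta=0$.
\end{proof}

\subsection{Simple direct summands}
To construct summands, we may take $\K=\Q$. By \cite[\S16]{BMS}, a finite-dimensional representation of $\SL(3;\Z)$ over $\Q$ agrees with a rational representation on a subgroup of finite index. Consequently, finite-dimensional $\GL(3;\Z)$-modules are semisimple.

\begin{lemma}\label{lift}
Let $2d-k\leq6$, and let $\Sigma\subset B_{d,k}$ be a $\GL(V)$-submodule killed by the operators $D$. Then some $\Aut(F_3)$-submodule $\widetilde\Sigma\subset A_{d,k}(3)$ maps isomorphically onto $\Sigma$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma$ has been lifted modulo $A_{d,k+r}(3)$, where $1\leq r\leq4$. The preimage of the lift modulo $A_{d,k+r+1}(3)$ is an extension of $\Sigma$ by $B_{d,k+r}$. The action of $\IA(3)$ on it is given by a $\GL(3;\Z)$-map $\Sigma\otimes\dd\to B_{d,k+r}$. This map is zero by hypothesis for $r=1$, and by Lemma \ref{degree} for $2\leq r\leq4$. So the extension is a $\GL(3;\Z)$-module, and it splits. The process ends because $A_{d,k+5}(3)=0$.
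\end{proof}

\begin{theorem}\label{three}
The module $A_3Q(3)$ has a direct summand isomorphic to $V_{(2^2)}$. For every $d\geq5$, the module $A_dQ(3)$ has a one-dimensional direct summand. In particular, these modules are decomposable.
\end{theorem}
\begin{proof}
By (K3) and the Krull--Schmidt theorem, it suffices to find these summands in $A_d(3)$.

\smallskip
\emph{Degree $3$.} We have $B_{3,2}\cong V_{(4)}\oplus V_{(3,1)}\oplus V_{(2^2)}^{\oplus2}$ and $B_{3,3}\cong V_{(1^3)}$ \cite[Proposition 7.6]{K2}. Since $\Hom(\dd,B_{3,3})\cong V_{(2^2)}\oplus V_{(2,1^2)}$, the operators $D$ kill $V_{(4)}$, $V_{(3,1)}$ and a copy $\Sigma$ of $V_{(2^2)}$. This copy appears in the socle computed in \cite[Proposition 8.15]{K2}.

The image of the bracket map in $B_{3,2}$ is not killed, because
$$D_3D_1(q_{22}Y)=D_3\bigl((tq_{11})q_{22}+2H_{33}\bigr)=10\,tY\neq0.$$
So the image contains a copy of $V_{(2^2)}$ different from $\Sigma$. It contains only one copy, by the proof of Proposition \ref{nonsurj}. Hence $\Sigma$ embeds in $C_{3,2}$.

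By \eqref{split}, $A_3(3)$ has a quotient which is an extension of $B_{3,0}$ by $C_{3,2}$. By Lemma \ref{degree}, $\IA(3)$ acts trivially on this quotient, so it is semisimple. The submodule $\widetilde\Sigma$ of Lemma \ref{lift} embeds in it. Therefore $\widetilde\Sigma$ is a direct summand.

\smallskip
\emph{Degree $d\geq5$: an invariant vector.} Since $d-3\geq2$, there is a symmetric homogeneous polynomial $g_1$ of degree $d-3$ with $g_1(1,0,0)=1$ and $g_1(1,1,1)=3/2$. Set
$$g_3=-3(t_1^{d-4}+t_2^{d-4}),\qquad g_2=-\frac{6g_1(t_1,t_2,t_2)+2t_1g_3}{3t_2}.$$
Then $g_2$ is a polynomial, $g_2(1,1)=1$ and $g_3(1,1)=-6$. By \eqref{table}, the $\SL(V)$-invariant element
$$u=g_1\Delta+g_2G+g_3Y^2\in B_{d,2d-6}$$
is killed by $D_1$. The module $\dd$ is the sum of the simple submodule generated by $D_1$ and the span of the $\sum_iD_i^{ij}$. The latter operators are zero by IHX. Hence all the operators $D$ kill $u$. By Lemma \ref{lift}, $u$ has a lift $\tilde u$ which spans a submodule.

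It now suffices to find an $\IA(3)$-invariant linear form $\Phi$ on $A_d(3)$ with $\Phi(\tilde u)\neq0$. Indeed, $\K\tilde u$ then embeds in the semisimple module of $\IA(3)$-coinvariants, so it is a direct summand.

\smallskip
\emph{Degree $d\geq5$: an invariant form.} We use the weight system \cite{Vaintrob} of the Lie superalgebra $\g=\mathfrak{osp}(1|2)$. Its even part is $\g_0=\mathfrak{sl}_2$, with standard basis $e,h,f$. Its odd part has a basis $x_\pm$ with
$$[h,x_\pm]=\pm x_\pm,\quad[x_+,x_+]=2e,\quad[x_-,x_-]=-2f,\quad[x_+,x_-]=h.$$
Normalize the invariant form by $\la h,h\ra=\la x_+,x_-\ra=2\la e,f\ra=1$. The supertrace of $(\operatorname{ad}h)^2$ is $6$, so $t$ acts as $-6$.

The enveloping algebra $U$ of $\g$ is a Casimir Hopf algebra in super vector spaces. The Habiro--Massuyeau category is free on a Casimir Hopf algebra \cite[Theorem 5.11]{HM}. Hence the weight system $A_d(3)\to U^{\otimes3}$ is $\Aut(F_3)$-equivariant, where the action on $U^{\otimes 3}$ comes from the Hopf algebra structure.

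Regard $U^*$ as the algebra of functions on the formal supergroup. By the PBW theorem, $(U/U\g_0)^*$ is an exterior algebra on two odd functions $\psi,\bar\psi$, whose linear terms are dual to $x_+,x_-$. They generate the ideal $\mathcal I$ of the even subgroup. The function $\phi=\psi\bar\psi$ is invariant under right translation by $\g_0$. Left translation by $\g_0$ preserves the line $\K\phi$, so it acts trivially there as well. Since $\phi\,\mathcal I=0$, we obtain
$$\phi(ab)\phi(b)=\phi(ba)\phi(b)=\phi(a)\phi(b)$$
as functions of two group variables $a,b$. Thus $\phi^{\otimes3}$ is invariant under the left and right Nielsen transvections. These generate the preimage of $\SL(3;\Z)$ in $\Aut(F_3)$. So $\phi^{\otimes3}$ pulls back to an $\IA(3)$-invariant form $\Phi$.

The function $\phi^{\otimes3}$ vanishes to order six at the identity, and $u$ has six legs. Up to a nonzero factor, $\Phi(\tilde u)$ is therefore the coefficient of $\prod_i\psi_i\bar\psi_i$ in the value of $u$ at $v_i=\psi_ix_++\bar\psi_ix_-$, where the $\psi_i,\bar\psi_i$ are odd variables. At this point,
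\begin{gather*}
q_{ij}=-\psi_i\bar\psi_j-\psi_j\bar\psi_i,\qquad Y=0,\\
H_{33}=\Delta'=6\,\psi_1\bar\psi_1\psi_2\bar\psi_2,\qquad \Delta=-24\prod_i\psi_i\bar\psi_i.
\end{gather*}
By equivariance, $(H_{ij})$ is the cofactor matrix of $(q_{ij})$, so $G=3\Delta$. The value of $u$ is
$$\bigl(\tfrac32(-6)^{d-3}+3(-6)^{d-4}\bigr)\Delta=(-6)^{d-3}\Delta\neq0.$$
Hence $\Phi(\tilde u)\neq0$.
\end{proof}

\section{The $\Out(F_n)$-module structure of $A_d(n)$}\label{sout}

Inner automorphisms act trivially on $A_d(n)$ \cite[Theorem 5.1]{K1}. Hence $A_d(n)$ has the same submodules and endomorphisms over $\Out(F_n)$ as over $\Aut(F_n)$. Theorems \ref{rad}, \ref{main}, \ref{four} and \ref{three} therefore hold without change for $\Out(F_n)$-modules.

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. P. Thurston, \emph{The \AA rhus integral of rational homology 3-spheres II: Invariance and universality}, Selecta Math. (N.S.) 8 (2002), 341--371.

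\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Kontsevich integral for bottom tangles in handlebodies}, Quantum Topol. 12 (2021), 593--703.

\bibitem{K1} M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams. I}, Ann. Inst. Fourier 73 (2023), 1489--1532.

\bibitem{K2} M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams. II}, J. Inst. Math. Jussieu, doi:10.1017/S1474748022000275. Statements and numbering are quoted from arXiv:2105.09072, version dated June 12, 2021.

\bibitem{K3} M. Katada, \emph{The first homology of $\mathrm{IA}_n$ with coefficients in spaces of Jacobi diagrams}, arXiv:2312.10428.

\bibitem{K4} M. Katada, \emph{Modules over the category of Jacobi diagrams in handlebodies}, arXiv:2509.16230.

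\bibitem{K5} M. Katada, \emph{The stable homology of the automorphism groups of free groups with coefficients in the spaces of Jacobi diagrams}, arXiv:2612.11512.

\bibitem{Powell} G. Powell, \emph{On analytic contravariant functors on free groups}, arXiv:2110.01934.

\bibitem{Vaintrob} A. Vaintrob, \emph{Vassiliev knot invariants and Lie $S$-algebras}, Math. Res. Lett. 1 (1994), 579--595.

\bibitem{Vespa} C. Vespa, \emph{On the functors associated with beaded open Jacobi diagrams}, Publ. Res. Inst. Math. Sci. 61 (2025), 503--534.

\bibitem{Vogel} P. Vogel, \emph{Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra 215 (2011), 1292--1339.

\end{thebibliography}

\end{document}
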